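\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\D}{\mathcal{D}^*}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\operatorname{bk}}

\title{New Obstructions to Triangle Decompositions of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$2$-complex} is a graph in which some triangles are allowed and the others are forbidden. Delcourt, Lesgourgues, and Postle posed the problem of finding the pairs $(d_1,d_2)$ for which minimum degree at least $(1-d_1)n$, with at most $d_2n$ forbidden triangles on each edge, forces a fractional decomposition into allowed triangles. This problem contains the fractional versions of Nash-Williams' Conjecture and of the Dirac problem for Steiner triple systems. The best known necessary conditions were $d_1\le 1/4$ and $2d_1+3d_2<1$.

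We show that the second condition is not sharp for any $d_1>0$. We construct obstructions arbitrarily close to infinitely many points of the line $4d_1+3d_2=1$, which joins the two classical extremal examples, and to infinitely many points of the line $8d_1+12d_2=3$. We also prove that these two lines are optimal for our family of constructions. The full problem remains open.
\end{abstract}

\section{Introduction}

When can the edges of a dense graph be partitioned into triangles? In the fractional form of this question, one looks for non-negative weights on the triangles that add up to $1$ on every edge. Nash-Williams~\cite{NW} conjectured in 1970 that minimum degree $3n/4$ suffices for a partition in large graphs satisfying the divisibility conditions. Delcourt and Postle~\cite{DP} recently proved the conjecture together with its fractional version. The constant $3/4$ cannot be lowered, by a construction of Graham. More generally, the join of two regular graphs, each on $n/2$ vertices and of degree less than $n/4$, has no fractional triangle decomposition.

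A second way to make the question harder is to keep all of the edges and to forbid some of the triangles. This is the problem of finding a Steiner triple system in a $3$-uniform hypergraph of large codegree, studied by Lee~\cite{Lee}. A tripartite construction of Lee shows that forbidding about $n/3$ triangles on each edge can destroy every fractional decomposition.

\subsection{The Fractional-Decomposition Domain}

Delcourt, Lesgourgues, and Postle~\cite{DLP} placed both questions in one framework. A \emph{$2$-complex} is a pair $(G,\cH)$, where $G$ is a graph and $\cH$ is a set of triangles of $G$. The triangles in $\cH$ are \emph{allowed}, and the other triangles of $G$ are \emph{forbidden}. The \emph{missing codegree} of an edge is the number of forbidden triangles containing it. A \emph{fractional triangle decomposition} of $(G,\cH)$ is a function $\omega:\cH\to\mathbb{R}_{\ge0}$ such that $\sum_{T\ni e}\omega(T)=1$ for every $e\in E(G)$.

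\begin{definition}[\cite{DLP}]
The \emph{fractional-decomposition domain} $\D$ is the set of pairs $(d_1,d_2)\in(0,1]\times[0,1]$ with the following property for all sufficiently large $n$. Every $2$-complex on $n$ vertices with minimum degree at least $(1-d_1)n$ and all missing codegrees at most $d_2n$ has a fractional triangle decomposition.
\end{definition}

\begin{problem}[Delcourt, Lesgourgues, and Postle~\cite{DLP}]\label{prob}
Determine $\D$.
\end{problem}

By~\cite{DP}, we have $(d_1,0)\in\D$ for all $0<d_1\le1/4$. In this range we define
$$\tau(d_1):=\sup\{d_2:(d_1,d_2)\in\D\}.$$
The following bounds are known.

\begin{theorem}[Delcourt, Lesgourgues, and Postle~\cite{DLP}]\label{thm:DLP}
Let $d_1>0$ and $d_2\ge0$. If $d_1/0.21+d_2/0.27\le1$, then $(d_1,d_2)\in\D$. Conversely, if $(d_1,d_2)\in\D$, then $d_1\le1/4$ and $2d_1+3d_2<1$.
\end{theorem}

The first half of Theorem~\ref{thm:DLP} implies the asymptotic form of Lee's conjecture on Steiner triple systems. The second half gives $\tau(d_1)\le(1-2d_1)/3$. In particular, it leaves open whether nearly $n/6$ triangles on each edge may be forbidden at minimum degree $3n/4$.

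\subsection{Our Main Results}

Our main theorem improves the second half of Theorem~\ref{thm:DLP} throughout its range.

\begin{theorem}\label{thm:main}
In each of the following cases, $(d_1,d_2)\notin\D$:
\begin{enumerate}
\item[(i)] $d_1>\frac{1}{6j+4}$ and $d_2\ge\frac{j}{3j+2}$ for some integer $j\ge1$;
\item[(ii)] $d_1>\frac18$ and $d_2\ge\frac16$;
\item[(iii)] $d_1>\frac18+\frac1{2r}$ and $d_2\ge\frac16-\frac1{3r}$ for some integer $r\ge5$;
\item[(iv)] $d_1\ge\frac14$ and $d_2\ge\frac3{34}$.
\end{enumerate}
\end{theorem}

The corners of the regions in (ii) and (i) are
$$\left(\tfrac18,\tfrac16\right),\ \left(\tfrac1{10},\tfrac15\right),\ \left(\tfrac1{16},\tfrac14\right),\ \left(\tfrac1{22},\tfrac3{11}\right),\ \ldots$$
All of them lie on the line $4d_1+3d_2=1$, which joins Graham's point $(\frac14,0)$ to Lee's point $(0,\frac13)$. Thus there are infinitely many ways of trading missing edges for forbidden triangles with no loss against these two examples. The corners in (ii) and (iii) lie on the line $8d_1+12d_2=3$.

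Theorem~\ref{thm:main} settles in the negative whether the bound $2d_1+3d_2<1$ is sharp, at every value of $d_1$.

\begin{corollary}\label{cor:nowhere}
For every $0<d_1\le1/4$, we have $\tau(d_1)<(1-2d_1)/3$.
\end{corollary}

The improvement is already of first order near Lee's point, where the slope of the bound changes from $-2/3$ to $-4/3$.

\begin{corollary}\label{cor:quadratic}
If $(d_1,d_2)\in\D$, then
$$4d_1+3d_2<1+24d_1^2.$$
If in addition $d_1>1/8$, then
$$8d_1+12d_2<3+16\left(d_1-\tfrac18\right)^2.$$
\end{corollary}

At the other end of the range, part (iv) lowers the bound on $\tau(1/4)$ from $1/6$ to $3/34<0.089$.

The same obstructions apply to Latin squares. A partial Latin square of order $n$ is \emph{$\alpha$-dense} if every row, column, and symbol is used at most $\alpha n$ times. A \emph{$(\beta n,\beta n,\beta n)$-array} is an $n\times n$ array of sets of symbols in which each set has size at most $\beta n$ and each symbol occurs at most $\beta n$ times in each row and column. A partial Latin square \emph{avoids} such an array if none of its entries belongs to the corresponding set. Andr\'en, Casselgren, and Markstr\"om~\cite{ACM} proved that for some $\alpha,\beta>0$, every $\alpha$-dense partial Latin square avoiding a $(\beta n,\beta n,\beta n)$-array has a completion that also avoids it. We obtain the following restriction on these constants.

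\begin{theorem}\label{thm:latin}
Suppose that $\alpha>\frac1{10}$ and $\beta\ge\frac15$, or that $\alpha>\frac18$ and $\beta\ge\frac16$. For infinitely many $n$, there are a $(\beta n,\beta n,\beta n)$-array $A$ and an $\alpha$-dense partial Latin square $P$ of order $n$ such that $P$ avoids $A$ but no completion of $P$ avoids $A$.
\end{theorem}

We do not solve Problem~\ref{prob} in full, and we prove no new sufficient condition for membership in $\D$. We do prove that the two lines above are best possible within the family of constructions that we introduce (Theorem~\ref{thm:opt}).

\section{Overview of the Proof}

Subsection~\ref{ss:ideas} describes the construction in its simplest case, and Subsection~\ref{ss:outline} gives the plan of the paper.

\subsection{Overview}\label{ss:ideas}

Consider the point $(\frac18,\frac16)$. Split the vertices into two halves, and split each half into three equal classes. Color an edge \emph{red} if it joins two classes of the same half, \emph{blue} if it lies inside a class, and \emph{grey} if it joins the two halves. Forbid the red triangles, so that every missing codegree is at most $n/6$. Then delete blue edges until every vertex has degree $(1-d_1)n$, where $d_1\le1/6$.

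There are $n^2/6$ red edges, $n^2/4$ grey edges, and $(\frac16-d_1)n^2/2$ blue edges. An allowed triangle containing a red edge has either one red and two grey edges, or two red edges and one blue edge. Hence the allowed triangles can cover red weight at most
$$\frac{n^2}{8}+\left(\frac16-d_1\right)n^2.$$
This is less than $n^2/6$ as soon as $d_1>1/8$.

This count amounts to giving weight $-2$ to red edges, $4$ to blue edges, and $1$ to grey edges. On both kinds of triangle just described, the weights cancel exactly. The same weights work if we use any number of parts, each carrying any regular red graph. If the red graph on a part is a balanced complete multipartite graph whose edges lie in $d_2n$ triangles each, then the weights at each vertex of that part add up to $(1-4d_1-3d_2)n$. This value does not depend on the number of classes. So parts of different shapes can be combined freely, provided that their sizes add up to $n$ and their classes have room for the missing edges. This gives the points on the first line. For the second line, we replace the complete multipartite graphs by blow-ups of products of complete graphs.

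Certifying the absence of a decomposition by an edge weighting is the easy direction of Farkas' Lemma, used for this purpose in~\cite{G,DP,DLP}. The ratio between our red and blue weights is the one in Graham's example. Weightings that are negative inside parts and positive between them appear in the four-partite examples for weighted triangles of Bryant, Dukes, Horsley, Maenhaut, and Montgomery~\cite{BDHMM}; see also~\cite{GHS}. Products of complete graphs are the classical dense graphs with few triangles on each edge~\cite{FRS,EFG,BN}.

\subsection{Outline of Paper}\label{ss:outline}

Section~\ref{s:templates} introduces \emph{templates}, which record the red graphs and the sizes of the parts. There we state the general criterion, Theorem~\ref{thm:template}, and deduce Theorem~\ref{thm:main} and its corollaries from it. Section~\ref{s:construction} proves the criterion and Theorem~\ref{thm:latin}. Section~\ref{s:opt} optimizes over all templates, and Section~\ref{s:further} discusses what remains open.

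\section{Templates and Proof of Main Theorem}\label{s:templates}

We define templates in Subsection~\ref{ss:def} and apply them in Subsections~\ref{ss:main} and~\ref{ss:cor}.

\subsection{Templates}\label{ss:def}

For a regular graph $F$, let $v(F)$ be its number of vertices and $\deg(F)$ its degree. Let $\bk(F)$ be the largest number of triangles on an edge of $F$, with $\bk(F)=0$ if $F$ has no edges.

\begin{definition}
A \emph{template} $\cT$ is a finite list of \emph{parts} $(F_1,m_1),\dots,(F_t,m_t)$, where each $F_i$ is a regular graph and the \emph{masses} $m_i$ are positive rationals with sum $1$. We write
$$\rho_i:=m_i\frac{\deg(F_i)}{v(F_i)},\qquad b_i:=m_i\frac{\bk(F_i)}{v(F_i)},\qquad h_i:=m_i-\rho_i.$$
For $d_1>0$, the \emph{value} of $\cT$ at $d_1$ is
$$\Phi_{\cT}(d_1):=\sum_{i=1}^t m_i\Big(4\min\{d_1,h_i\}+3(2\rho_i-m_i)\Big).$$
We say that $\cT$ \emph{excludes} $(d_1,d_2)$ if $b_i\le d_2$ for all $i$ and $\Phi_{\cT}(d_1)>1$.
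\end{definition}

Note that every $h_i$ is a positive rational. The following is our main technical theorem.

\begin{theorem}\label{thm:template}
If some template excludes $(d_1,d_2)$, then $(d_1,d_2)\notin\D$.
\end{theorem}

We apply it to tensor products of complete graphs. The vertices of $K_{k_1}\times\dots\times K_{k_\ell}$ are the $\ell$-tuples in $[k_1]\times\dots\times[k_\ell]$, and two tuples are adjacent when they differ in every coordinate.

\begin{proposition}\label{prop:product}
Let $F=K_{k_1}\times\dots\times K_{k_\ell}$, where $k_1,\dots,k_\ell\ge3$. Then $F$ is regular, and
$$\frac{\deg(F)}{v(F)}=\prod_{a=1}^{\ell}\frac{k_a-1}{k_a},\qquad \frac{\bk(F)}{v(F)}=\prod_{a=1}^{\ell}\frac{k_a-2}{k_a}.$$
In particular, a part $(K_k,m)$ with $k\ge3$ has $2\rho-m=b=m(k-2)/k$ and $h=m/k$.
\end{proposition}

\begin{proof}
A neighbor of a vertex must avoid one value in each coordinate. A common neighbor of two adjacent vertices must avoid two values in each coordinate.
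\end{proof}

\subsection{Proof of Main Theorem}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:template}, it suffices to give a template that excludes $(d_1,d_2)$ in each case. All parameters below come from Proposition~\ref{prop:product}.

For (i), take the two parts $\big(K_4,\frac{2j}{3j+2}\big)$ and $\big(K_{j+2},\frac{j+2}{3j+2}\big)$. Both have
$$2\rho_i-m_i=b_i=\frac{j}{3j+2}\le d_2.$$
Moreover $h_1=\frac{j}{6j+4}\ge\frac1{6j+4}$ and $h_2=\frac{1}{3j+2}>\frac{1}{6j+4}$. So $\min\{d_1,h_i\}\ge\frac1{6j+4}$ for both parts, with strict inequality for the second. Hence
$$\Phi_{\cT}(d_1)>\frac{4}{6j+4}+\frac{3j}{3j+2}=1.$$

For (ii), take two copies of $(K_3,\frac12)$. Here $2\rho_i-m_i=b_i=h_i=\frac16$. Thus $b_i\le d_2$ and
$$\Phi_{\cT}(d_1)=4\min\left\{d_1,\tfrac16\right\}+\tfrac12>1.$$

For (iii), take two copies of $(K_3\times K_r,\frac12)$. Here $\rho_i=\frac{r-1}{3r}$, and so
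$$b_i=\frac16-\frac1{3r}\le d_2,\qquad 2\rho_i-m_i=\frac16-\frac{2}{3r},\qquad h_i=\frac16+\frac1{3r}.$$
Since $r>4$, we have $h_i>\frac18+\frac1{2r}$. Hence
$$\Phi_{\cT}(d_1)>4\left(\frac18+\frac1{2r}\right)+3\left(\frac16-\frac2{3r}\right)=1.$$

For (iv), take two copies of $(K_3\times K_5\times K_{17},\frac12)$. Here $\rho_i=\frac{128}{510}$, and so
$$b_i=\frac{45}{510}=\frac3{34}\le d_2,\qquad 2\rho_i-m_i=\frac1{510},\qquad h_i=\frac{127}{510}<\frac14\le d_1.$$
Hence $\Phi_{\cT}(d_1)=(4\cdot127+3)/510=511/510>1$.
\end{proof}

\subsection{Proofs of the Corollaries}\label{ss:cor}

For $0<d_1\le1/4$, let $j(d_1)$ be the least integer $j\ge1$ such that $\frac1{6j+4}<d_1$. With $j=j(d_1)$, we have
\begin{equation}\label{eq:j}
6j-2\le\frac1{d_1}<6j+4.
\end{equation}
The first inequality follows from minimality if $j\ge2$, and from $d_1\le1/4$ if $j=1$.

\begin{proof}[Proof of Corollary~\ref{cor:nowhere}]
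First suppose that $d_1\le\frac1{10}$. Then $j=j(d_1)\ge2$, and so~\eqref{eq:j} gives $d_1\le\frac1{6j-2}<\frac1{3j+2}$. By Theorem~\ref{thm:main}(i),
$$2d_1+3\tau(d_1)<\frac{2}{3j+2}+\frac{3j}{3j+2}=1.$$

Next suppose that $\frac1{10}<d_1<\frac15$. Theorem~\ref{thm:main}(i) with $j=1$ gives $\tau(d_1)\le\frac15$, and hence $2d_1+3\tau(d_1)<1$.

Finally suppose that $\frac15\le d_1\le\frac14$. As $\frac18+\frac1{14}<\frac15$, Theorem~\ref{thm:main}(iii) with $r=7$ gives $\tau(d_1)\le\frac5{42}$. Hence $2d_1+3\tau(d_1)\le\frac12+\frac5{14}<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
Let $(d_1,d_2)\in\D$. Then $d_1\le1/4$ by Theorem~\ref{thm:DLP}. Let $j=j(d_1)$. By Theorem~\ref{thm:main}(i), we have $d_2<\frac j{3j+2}$. Using~\eqref{eq:j}, we obtain
$$4d_1+3d_2-1<4\left(d_1-\frac1{6j+4}\right)=\frac{4d_1}{6j+4}\left(6j+4-\frac1{d_1}\right)\le\frac{24d_1}{6j+4}<24d_1^2.$$

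Now suppose that $\eta:=d_1-\frac18>0$, and let $r$ be the least integer with $r>\frac1{2\eta}$. Since $\eta\le\frac18$, we have $r\ge5$. By Theorem~\ref{thm:main}(iii), we have $d_2<\frac16-\frac1{3r}$. Therefore
$$8d_1+12d_2-3<8\eta-\frac4r=\frac{8\eta}{r}\left(r-\frac1{2\eta}\right)\le\frac{8\eta}{r}<16\eta^2.\qedhere$$
\end{proof}

\section{The Construction}\label{s:construction}

Throughout this section, fix a template $\cT$ that excludes $(d_1,d_2)$. Subsection~\ref{ss:weighting} defines the weighting. Subsections~\ref{ss:complex} and~\ref{ss:latin} use it for complexes and for Latin squares, respectively.

\subsection{The Weighting}\label{ss:weighting}

Since $\Phi_{\cT}(d_1)>1$, we may choose rationals $x_i$ with $0<x_i\le\min\{d_1,h_i\}$ such that
\begin{equation}\label{eq:gamma}
\gamma:=\sum_{i=1}^t m_i\big(4x_i+3(2\rho_i-m_i)\big)-1>0.
\end{equation}
Let $\theta_i:=x_i/h_i\in(0,1]$. Choose $n$ so that, for every $i$, the number $s_i:=m_in/v(F_i)$ is an even integer with $s_i\ge8$, and $\theta_is_i$ is an integer. There are infinitely many such $n$.

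Partition a set $V$ of $n$ vertices into sets $V_1,\dots,V_t$ with $|V_i|=m_in$. Partition each $V_i$ into \emph{classes} of size $s_i$, indexed by the vertices of $F_i$. We color each pair $(u,v)\in V^2$, allowing $u=v$, as follows:
\begin{itemize}
\item \emph{red}, if $u$ and $v$ lie in the same $V_i$ and their classes are adjacent in $F_i$;
\item \emph{blue}, if $u$ and $v$ lie in the same $V_i$ and the pair is not red;
\item \emph{grey}, otherwise.
\end{itemize}
Let $w(u,v)$ be $-2$, $4$, or $1$ according as $(u,v)$ is red, blue, or grey. A triple $(u,v,z)\in V^3$ is \emph{red} if all three of its pairs are red.

\begin{proposition}\label{prop:weight}
The following hold.
\begin{enumerate}
\item[(a)] Each pair lies in at most $d_2n$ red triples, in the sense that there are at most $d_2n$ choices for the third vertex.
\item[(b)] If $(u,v,z)$ is not red, then $w(u,v)+w(u,z)+w(v,z)\ge0$.
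\item[(c)] We have
$$\sum_{(u,v)\in V^2}w(u,v)=\Big(4\sum_{i=1}^t m_ix_i-\gamma\Big)n^2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Only red pairs lie in red triples. A red pair in $V_i$ lies in at most $\bk(F_i)s_i=b_in\le d_2n$ of them. This proves (a).

For (b), first suppose that $u,v,z$ lie in the same $V_i$. Then one of the three pairs is blue, and the sum is at least $4-2-2=0$. If exactly two of the vertices lie in the same $V_i$, then two pairs are grey, and the sum is at least $1+1-2=0$. Otherwise all three pairs are grey.

For (c), let $u\in V_i$. There are $\rho_in$ vertices $v$ with $(u,v)$ red, $h_in$ with $(u,v)$ blue, and $(1-m_i)n$ with $(u,v)$ grey. Hence
$$\sum_{v\in V}w(u,v)=(-2\rho_i+4h_i+1-m_i)n=\big(1-3(2\rho_i-m_i)\big)n.$$
Summing over $u$ and applying~\eqref{eq:gamma} gives (c).
\end{proof}

\subsection{Complexes}\label{ss:complex}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
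We obtain $G$ from the complete graph on $V$ by deleting the following blue edges for each $i$:
\begin{itemize}
\item inside each class of $V_i$, the edges of $\theta_is_i-1$ disjoint perfect matchings;
\item between any two distinct classes of $V_i$ that are non-adjacent in $F_i$, the edges of $\theta_is_i$ disjoint perfect matchings.
\end{itemize}
These matchings exist because $1\le\theta_is_i\le s_i$, and because $K_{s_i}$ (with $s_i$ even) and $K_{s_i,s_i}$ both decompose into perfect matchings.

Let $u\in V_i$. It forms blue pairs with exactly $h_in/s_i$ classes, including its own. In each of these classes, exactly $\theta_is_i$ vertices are not adjacent to $u$ in $G$, where we count $u$ itself. Thus there are exactly $\theta_ih_in=x_in$ vertices $v$ with $uv\notin E(G)$, and $w(u,v)=4$ for all of them. In particular,
$$\deg_G(u)=(1-x_i)n\ge(1-d_1)n.$$
Together with Proposition~\ref{prop:weight}(c), this count also gives
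\begin{equation}\label{eq:total}
2\sum_{e\in E(G)}w(e)=\sum_{(u,v)\in V^2}w(u,v)-4\sum_{i=1}^t m_ix_in^2=-\gamma n^2.
\end{equation}

Let $\cH$ be the set of triangles of $G$ that are not red. By Proposition~\ref{prop:weight}(a), every missing codegree of $(G,\cH)$ is at most $d_2n$. If $\omega$ were a fractional triangle decomposition of $(G,\cH)$, then Proposition~\ref{prop:weight}(b) would give
$$\sum_{e\in E(G)}w(e)=\sum_{e\in E(G)}w(e)\sum_{T\ni e}\omega(T)=\sum_{T\in\cH}\omega(T)\sum_{e\in E(T)}w(e)\ge0,$$
contradicting~\eqref{eq:total}. Since this holds for infinitely many $n$, we conclude that $(d_1,d_2)\notin\D$.
\end{proof}

The obstruction does not come from divisibility. We may choose $n$ so that $n$ and every $x_in$ are multiples of $6$. Then all degrees of $G$ are even and $3$ divides $e(G)$.

\subsection{Latin Squares}\label{ss:latin}

We use the theorem of Bose, Shrikhande, and Parker~\cite{BSP} that a pair of orthogonal Latin squares exists for every order other than $2$ and $6$. In particular, for every $s\ge7$, some Latin square of order $s$ splits into $s$ disjoint transversals.

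\begin{proof}[Proof of Theorem~\ref{thm:latin}]
Put $(d_1,d_2)=(\alpha,\beta)$. This pair is excluded by the template from the proof of Theorem~\ref{thm:main}(i) with $j=1$, or by the template from the proof of Theorem~\ref{thm:main}(ii). In both templates every $F_i$ is complete. Hence $s_i=h_in$ and $\theta_is_i=x_in$.

Index the rows, columns, and symbols by $V$, and regard the entries of a partial Latin square as triples in $V^3$. Let the cell $(u,v)$ of $A$ contain all $z$ such that $(u,v,z)$ is red. By Proposition~\ref{prop:weight}(a), $A$ is a $(\beta n,\beta n,\beta n)$-array.

For each $i$ and each class $X$ of $V_i$, take a Latin square with rows, columns, and symbols $X$ that splits into transversals. Place $x_in$ of these transversals in $P$. Then $P$ is an $\alpha$-dense partial Latin square with $\sum_im_ix_in^2$ entries. All three pairs of each entry are blue, so $P$ avoids $A$.

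Suppose that $L$ is a completion of $P$ that avoids $A$. Each pair in $V^2$ occurs exactly once in $L$ as a row and a column, once as a row and a symbol, and once as a column and a symbol. Hence
$$3\sum_{(u,v)\in V^2}w(u,v)=\sum_{(u,v,z)\in L}\big(w(u,v)+w(u,z)+w(v,z)\big).$$
Every term on the right is non-negative by Proposition~\ref{prop:weight}(b), and every entry of $P$ contributes $12$. It follows that $\sum_{(u,v)}w(u,v)\ge4\sum_im_ix_in^2$. Since $\gamma>0$, this contradicts Proposition~\ref{prop:weight}(c).
\end{proof}

\section{Optimization over Templates}\label{s:opt}

Templates may have any number of parts and may use arbitrary regular graphs. We now show that this freedom cannot move either of the two lines.

\begin{theorem}\label{thm:opt}
No template excludes $(d_1,d_2)$ if
\begin{enumerate}
\item[(a)] $4d_1+3d_2\le1$, or
\item[(b)] $\frac18\le d_1\le\frac14$ and $8d_1+12d_2\le3$.
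\end{enumerate}
\end{theorem}

We need two standard bounds. The second is the regular case of Edwards' inequality for books; see~\cite{BN}. We call a part \emph{dense} if $2\rho_i>m_i$, and \emph{sparse} otherwise.

\begin{proposition}\label{prop:books}
Every part satisfies $2\rho_i-m_i\le b_i$. Every dense part satisfies $\rho_i\le b_i+m_i/3$.
\end{proposition}

\begin{proof}
Both statements hold trivially for sparse parts, so let the part be dense and write $F=F_i$. The ends of an edge have at least $2\deg(F)-v(F)>0$ common neighbors. This proves the first statement and shows that $F$ contains a triangle. The neighborhoods of the three vertices of this triangle pairwise share at most $\bk(F)$ vertices. Hence $v(F)\ge3\deg(F)-3\bk(F)$, which gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\cT$ be a template with $b_i\le d_2$ for all $i$. Define
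$$g_i:=4\min\{d_1,h_i\}+3(2\rho_i-m_i),\qquad e_i:=m_i(g_i-1).$$
Since $\Phi_{\cT}(d_1)-1=\sum_ie_i$, we must show that $\sum_ie_i\le0$. In case (a), Proposition~\ref{prop:books} gives $g_i\le4d_1+3d_2\le1$ for every $i$, and we are done.

Now consider case (b). Let $\varepsilon:=1-4d_1$, so that $0\le\varepsilon\le\frac12$ and $d_2\le\frac1{12}+\frac\varepsilon6$. Write $u_i:=\frac12-m_i$. Every part satisfies
\begin{equation}\label{eq:small}
g_i\le4h_i+3(2\rho_i-m_i)=m_i+2\rho_i\le3m_i.
\end{equation}
Call a part \emph{heavy} if $e_i>0$.

\begin{claim}\label{claim}
A sparse part has $e_i\le-\varepsilon m_i$. A dense part has $e_i\le u_i/2$. A heavy part is dense and satisfies
$$\frac25<m_i<\frac12\qquad\text{and}\qquad e_i\le\min\left\{\frac{\varepsilon}{16},\frac7{256}\right\}.$$
\end{claim}

\begin{proof}
A sparse part has $g_i\le4d_1=1-\varepsilon$. For a dense part, Proposition~\ref{prop:books} gives $\rho_i\le d_2+m_i/3$. Therefore
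$$g_i\le4d_1+6d_2-m_i\le1+u_i,$$
and, by~\eqref{eq:small},
$$g_i\le\frac53m_i+2d_2\le1+\frac{\varepsilon-5u_i}{3}.$$
The first bound yields $e_i\le(\frac12-u_i)u_i\le u_i/2$. Taking $\frac58$ of the first bound plus $\frac38$ of the second yields $g_i-1\le\varepsilon/8$.

Now let the part be heavy. It is not sparse, and the two bounds force $0<u_i<\varepsilon/5\le\frac1{10}$. Thus $\frac25<m_i<\frac12$ and $e_i\le\varepsilon/16$. If $u_i\le\frac1{16}$, then $e_i\le(\frac12-u_i)u_i\le\frac7{256}$. Otherwise $m_i<\frac7{16}$, and again $e_i\le\frac7{16}\cdot\frac\varepsilon8\le\frac7{256}$.
\end{proof}

We may assume that some part is heavy, say part $1$. Since $m_1<\frac12$, there are other parts. Let part $2$ have the largest mass among them, and let $c:=1-m_1-m_2$.

If $m_2\le\frac3{10}$, then~\eqref{eq:small} gives $g_i\le\frac9{10}$ for all $i\ge2$. Hence $\sum_ie_i\le\frac7{256}-\frac1{20}<0$. So we may assume that $m_2>\frac3{10}$, and therefore $c<\frac3{10}$. Every part with $i\ge3$ has mass at most $c$, so~\eqref{eq:small} gives
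\begin{equation}\label{eq:rest}
\sum_{i\ge3}e_i\le-c(1-3c)\le0.
\end{equation}
If part $2$ is sparse, then Claim~\ref{claim} gives $\sum_ie_i\le\frac\varepsilon{16}-\frac{3\varepsilon}{10}\le0$. So we may assume that part $2$ is dense. We finish by combining Claim~\ref{claim} with~\eqref{eq:rest}, noting that $c(1-3c)$ is decreasing for $c\ge\frac16$.

If $c\le\frac16$, then $e_1+e_2\le\frac12(u_1+u_2)=\frac c2$. Hence $\sum_ie_i\le c(3c-\frac12)\le0$.

If $\frac16<c\le\frac14$, then $c(1-3c)\ge\frac1{16}$. Hence $\sum_ie_i\le\frac{14}{256}-\frac1{16}<0$.

If $\frac14<c<\frac3{10}$, then $m_2<1-\frac25-\frac14<\frac25$, so part $2$ is not heavy. As $c(1-3c)>\frac3{100}$, we obtain $\sum_ie_i<\frac7{256}-\frac3{100}<0$.
\end{proof}

\section{Further Directions}\label{s:further}

Theorem~\ref{thm:opt} concerns only the obstructions that come from templates. It does not show that any point lies in $\D$. Still, it singles out a natural candidate for a sufficient condition. Let $\mathcal P$ be the non-convex polygon with vertices
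$$(0,0),\quad\left(0,\tfrac13\right),\quad\left(\tfrac18,\tfrac16\right),\quad\left(\tfrac14,\tfrac1{12}\right),\quad\left(\tfrac14,0\right).$$

\begin{question}
Is the interior of $\mathcal P$ contained in $\D$?
\end{question}

A positive answer would make every corner in parts (i), (ii), and (iii) of Theorem~\ref{thm:main} a boundary point of $\D$. A negative answer would require an obstruction that does not come from a template.

Between consecutive corners, our bounds lie above $\mathcal P$. Part (iv) of Theorem~\ref{thm:main} shows that longer products of complete graphs can narrow these gaps. Even the best bound obtainable from templates depends on how small $\bk(F)$ can be for a regular graph $F$ of given density. This is closely related to the problem on book sizes studied in~\cite{FRS,EFG,BN}. We therefore suspect that the exact boundary of $\D$ is considerably more intricate than a polygon.

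\end{document}
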